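\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{opr}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bc}{\mathbf c}
\newcommand{\bfE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\op}{\mathsf{op}}
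\newcommand{\id}{\mathrm{id}}
\newcommand{\Sect}{\mathsf{Sect}}
\newcommand{\DSect}{\mathsf{DSect}}
\newcommand{\Fun}{\mathsf{Fun}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}

\title{A short proof of the comparison theorem for Segal sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balzin proved that the derived, or Segal, sections of a model opfibration
$\cE\to\cC$ present the infinity-category of sections of its fibrewise
localisation. We give a short proof of this theorem, including the local
constancy conditions and the presentability statement. A coherent section is
made strict by repeating one pushout countably many times. Applied to all
coherent sections at once, the same construction produces the inverse
equivalence. No model structure on presections is used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

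\subsection*{Strict and coherent sections}
A section of a Grothendieck opfibration $\cE\to\cC$ consists of objects
$X(c)\in\cE(c)$ and of compatible maps $f_!X(c)\to X(c')$, one for each
$f:c\to c'$. If the fibres have weak equivalences, we can localise either before
or after taking sections, and the answers differ. For the opfibration that
encodes the tensor product of chain complexes, this is the difference between
$\mathrm E_\infty$-algebras and strictly commutative ones.

The remedy proposed by Balzin \cite{BAL} is to allow spans
\[
f_!X(c)\overset{\sim}{\longleftarrow}X_f\longrightarrow X(c')
\]
in place of the structure maps, together with similar data for all strings of
composable arrows. The resulting objects are called \emph{derived}, or
\emph{Segal}, sections. They are strict sections of an auxiliary opfibration
$\bfE\to\bC$, where $\bC$ is the opposite of the category of simplices of $\cC$.
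Asking that the right leg of the span be a weak equivalence for all $f$ in a set
$\cS$ gives a category with weak equivalences $\DSect_\cS(\cC,\cE)$. The
definitions are recalled in Section~\ref{secsegal}.

\subsection*{Summary of the argument}
Write $\cE_f\subset\cE$ for the subopfibration of fibrant objects, $L$ for
infinity-localisation, and $\Sect_\cS$ for the sections that are cocartesian
along $\cS$. Our aim is to prove the main theorem of \cite{BAL}, which is
Theorem~3 of that paper.

\begin{introthm}[Balzin]\label{thmmain}
Let $\cE\to\cC$ be a model opfibration over a small category, and let $\cS$ be
any set of maps of $\cC$.
\begin{enumerate}
\item There is an equivalence
$L\DSect_\cS(\cC,\cE)\simeq\Sect_\cS(\cC,L\cE_f)$, compatible with base change.
\item If the fibres are combinatorial, all transition functors are accessible,
and those along $\cS$ preserve limits, then these infinity-categories are
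presentable.
\end{enumerate}
\end{introthm}

It is not hard to embed $\Sect_\cS(\cC,L\cE_f)$ into $\Sect(\bC,L\bfE)$. The
substance of the theorem is that the objects of the image can be made strict,
together with all their maps and higher homotopies. For this we use only that
the transition functors of $\bfE$ preserve colimits, cofibrations and weak
equivalences.

Suppose that an objectwise cofibrant strict section $X$ maps to a coherent
section $Y$. Factor each $X(i)\to Y(i)$ as a cofibration $X(i)\to Z_i$ followed
by an equivalence, with no compatibility between different $i$, and form
\[
X^+=X\amalg_{FUX}FZ .
\]
Here $U$ forgets the structure maps and $F$ is the free section functor. The
free section has a summand indexed by the identity of $i$, so $X(i)\to X^+(i)$
factors through $Z_i$ by cofibrations. After countably many steps, the value at
$i$ is therefore the colimit of a sequence of trivial cofibrations between
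models of $Y(i)$. This makes $Y$ strict.

The construction works over any base in which each object receives a small set
of maps. In particular, we may multiply the base by the category of simplices of
a \emph{large} infinity-category. We can thus strictify the tautological family
of all coherent sections, and this gives an inverse to the comparison functor.

\subsection*{Earlier work}
The proof in \cite{BAL} rests on the two main theorems of the companion paper
\cite{BALRMSF}. The first constructs Reedy model structures on sections. The
second compares strict and coherent sections by running a model-categorical and
a higher-categorical Reedy induction side by side, following a plan of
Hirschowitz and Simpson \cite{HS}. Harpaz \cite{HARPAZ} has a shorter proof of
strictification, which uses projective model structures and requires simplicial
combinatorial fibres; it does not cover Theorem~\ref{thmmain}(1). For constant
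families of arbitrary model categories, strictification is a theorem of Cisinski
\cite[Theorem 7.9.8]{CIS}. We use none of these results.
Subsections~\ref{subsecfree} and~\ref{subsecinverse} take their place, and they
involve no latching or matching objects and no computation of mapping spaces or
colimits in a localised category of sections.

The ingredients have a history. For a group acting on spaces, the passage from
$X$ to $X^+$ is the Dold--Lashof construction \cite{DL}, and its iteration is a
form of Quillen's small object argument. The factorisation it yields is a
version of Waldhausen's approximation property, which Cisinski uses to recognise
equivalences of localisations \cite[\S7.6]{CIS}. Diagrams over categories of
simplices are a familiar device in the study of localisations, see for instance
\cite{RB,SZ}. For a model category, the fact that localisation can be restricted
to full subcategories is a case of \cite[Theorem C.1]{ARA}. The embedding of
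Proposition~\ref{propembedding} is Balzin's \cite[\S3.1]{BAL}, and we reprove it.
Proposition~\ref{proppres} is \cite[Theorem 4]{BAL}; we prove it in the way that
\cite[Tag 06PQ]{KER} treats the case $\cS=\emptyset$. Our contribution is the
proof of strictification in Section~\ref{secstrict}.

\subsection*{Organisation of the paper}
Section~\ref{secstrict} lists the general facts that we take as known and proves
the strictification theorem. Section~\ref{secsegal} defines Segal sections and
deduces the first part of Theorem~\ref{thmmain}. The second part is proved in
Section~\ref{secpres}.

\section{Strictification}\label{secstrict}

\subsection{Preliminaries}
Infinity-categories are quasicategories, and categories are identified with their
nerves. We fix two universes, whose elements are called small and large;
categories may be large. Model categories have small limits and colimits, and
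their factorisations need not be functorial. Localisation functors are usually
denoted by $\gamma$. For sections and their maps, the words ``cofibrant'',
``cofibration'' and ``weak equivalence'' are always meant \emph{objectwise}.

Besides the elementary theory of model categories and quasicategories, the proof
of Theorem~\ref{thmmain}(1) uses four standard facts.

\begin{enumerate}
\item[(A)] \emph{Simplices.} For a simplicial set $K$, the last vertex map
$\ell_K:\Delta/K\to K$ is natural in $K$, and is a localisation at the maps that
preserve last vertices. This is due to Joyal \cite[Theorem 1.3]{STE}. (Induction
on skeleta reduces it to $K=[n]$, where $\ell_K$ has a fully faithful right
adjoint.)

\item[(B)] \emph{Families.} Let $\cM\to\cI$ be an opfibration whose fibres have
weak equivalences, preserved by the transition functors. Localising at all of
them gives a cocartesian fibration $L\cM\to\cI$. The functor $\gamma:\cM\to L\cM$
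preserves cocartesian maps and is a localisation on each fibre
\cite[Proposition 2.1.4]{HIN}. Hence its formation commutes with base change.

\item[(C)] \emph{A single model category.} For a model category $\cA$ one has
$L\cA_f\simeq L\cA$. If $B_\bullet$ is a simplicial resolution of $B$, then
$\Map(\gamma A,\gamma B)\simeq\cA(A,B_\bullet)$, naturally in the cofibrant
object $A$ (\cite[4.4, 5.2]{DK}; see also \cite[\S3]{ACK}). The derived functors
of a Quillen pair form an adjunction of infinity-categories \cite[\S1.5]{HIN}.

\item[(D)] \emph{Relative colimits.} Let $\cN\to\cI$ be a cocartesian fibration.
A cocone in $\cN$ is a relative colimit if its transport to the fibre of its
vertex is a colimit preserved by all transition functors
\cite[4.3.1.9, 4.3.1.10]{HTT}. A cocone of sections which is a relative colimit
at each object of $\cI$ is a colimit \cite[Tag 06AN]{KER}. Restriction to a full
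subcategory of $\cI$ induces an equivalence on $\Map(V,W)$ if $V$ is a relative
left Kan extension from that subcategory, or if $W$ is a relative right one
\cite[4.3.2.12]{HTT}.
\end{enumerate}

\begin{opr}
A colimit of cofibrant objects in a model category is \emph{cellular} if it is a
small coproduct, a pushout along a cofibration, or the colimit of a sequence of
cofibrations $A^0\to A^1\to\cdots$.
\end{opr}

\begin{lemma}\label{lmcellular}
The functor $\gamma:\cA\to L\cA$ sends cellular colimits to colimits.
\end{lemma}
\begin{proof}
The functor $\cA(-,B_\bullet)$ turns colimits into limits and cofibrations into
Kan fibrations \cite[\S16.5]{HIR}. It thus turns cellular colimits into homotopy
limits, and we conclude by (C).
\end{proof}

\subsection{Attaching free sections}\label{subsecfree}

\begin{opr}
A \emph{left family} is an opfibration $\cM\to\cI$ whose fibres are model
categories and whose transition functors preserve small colimits, cofibrations
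and weak equivalences. The category $\cI$ may be large, but we require that the
maps with any given target form a small set.
\end{opr}

Small colimits of sections of a left family are computed objectwise. The
forgetful functor $U:\Sect(\cI,\cM)\to\prod_i\cM(i)$ has a left adjoint $F$,
given by the small coproducts
\[
FZ(j)=\coprod_{\alpha:i\to j}\alpha_!Z_i .
\]
The unit $Z_j\to FZ(j)$ is the inclusion of the summand indexed by $\id_j$.

\begin{ntn}
In this subsection, $q:\cM\to\cN$ stands either for $\gamma:\cM\to L\cM$ or for
the identity of $\cM$. The first choice will give strictifications, and the
second will give cofibrant replacements. By weak equivalences in the fibres of
$L\cM$ we mean equivalences. In both cases, $q$ preserves and reflects weak
equivalences.
\end{ntn}

\begin{lemma}\label{lmfree}
The functor $q:\Sect(\cI,\cM)\to\Sect(\cI,\cN)$ preserves objectwise cellular
colimits. If all the $Z_i$ are cofibrant, then for each $Y\in\Sect(\cI,\cN)$ the
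units induce an equivalence
\[
\Map(qFZ,Y)\overset{\sim}{\longrightarrow}\prod_i\Map_{\cN(i)}(qZ_i,Y(i)).
\]
\end{lemma}
\begin{proof}
The transition functors of $\cM$ preserve cellular colimits. By
Lemma~\ref{lmcellular}, (B) and (D), the functor $q$ sends cellular colimits in
the fibres to relative colimits, and the first claim follows.

The second claim is the pointwise formula for Kan extensions. In detail, let
$\cJ$ be obtained from $\cI\times[1]$ by discarding the non-identity maps of
level $0$, and let $r:\cJ\to\cI$ be the projection. The units define a section
$V$ over $\cJ$, equal to $Z$ at level $0$ and to $FZ$ at level $1$. Each $FZ(j)$
is a cellular coproduct, so $qV$ is a relative left Kan extension from level
$0$. The section $r^*Y$ is a relative right Kan extension from level $1$,
because it inverts $(i,0)\to(i,1)$, which is initial among the maps from $(i,0)$
to that level. By (D), restriction to the two levels identifies $\Map(qV,r^*Y)$
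with the two sides of the formula.
\end{proof}

\begin{prop}\label{propkey}
Let $\cM\to\cI$ be a left family, $X$ a cofibrant section of $\cM$, and $Y$ a
section of $\cN$. For every $u:qX\to Y$ there is a map $X\to X'$ of cofibrant
sections such that $u$ factors, up to homotopy, through a weak equivalence
$u':qX'\to Y$.

In particular, taking $X$ initial, every $Y$ receives a weak equivalence
$qX'\to Y$ with $X'$ cofibrant.
\end{prop}
\begin{proof}
For each $i$, choose a cofibration $X(i)\to Z_i$, a weak equivalence
$v_i:qZ_i\to Y(i)$, and a homotopy between $u_i$ and the restriction of $v_i$.
For $q=\id$ this is the factorisation axiom. For $q=\gamma$, first write
$Y(i)\simeq\gamma B$ with $B$ fibrant, represent $u_i$ by a map $X(i)\to B$, and
then factor this map.

Put $X^+=X\amalg_{FUX}FZ$. Thus $X^+(j)$ is obtained from $X(j)$ by attaching
the cofibrations $\alpha_!X(i)\to\alpha_!Z_i$ for all $\alpha:i\to j$. Attaching
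the one with $\alpha=\id_j$ first, we obtain two cofibrations
\[
X(j)\longrightarrow Z_j\longrightarrow X^+(j).
\]
The pushout defining $X^+$ is objectwise cellular, so Lemma~\ref{lmfree} gives
\[
\Map(qX^+,Y)\simeq\Map(qX,Y)\times_{\prod_i\Map(qX(i),Y(i))}
\prod_i\Map(qZ_i,Y(i)).
\]
Our choices are a point of this homotopy pullback. They therefore define a map
$u^+:qX^+\to Y$ that extends $u$ and all the $v_i$.

Repeat the construction, with $X^0=X$ and $X^{n+1}=(X^n)^+$, and let
$X'=\varinjlim X^n$. This colimit is objectwise cellular, so the maps
$qX^n\to Y$ and the homotopies between consecutive ones define $u':qX'\to Y$.
The object $X'(j)$ is the colimit of the sequence of cofibrations
\[
X^0(j)\to Z^0_j\to X^1(j)\to Z^1_j\to X^2(j)\to\cdots,
\]
and $u'_j$ restricts on $qZ^n_j$ to the weak equivalence $v^n_j$. By
two-out-of-three, each $Z^n_j\to Z^{n+1}_j$ is a trivial cofibration. Hence so
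is $Z^0_j\to X'(j)$, and $u'_j$ is a weak equivalence by two-out-of-three again.
\end{proof}

\subsection{The inverse functor}\label{subsecinverse}
Proposition~\ref{propkey} only asserts that certain objects exist. Since we are
free to vary the base, this is enough.

\begin{thm}\label{thmstrict}
Let $\cM\to\cI$ be a left family and $\cX\subset\Sect(\cI,L\cM)$ a full
subcategory closed under equivalences. Let $\cD\subset\Sect(\cI,\cM)$ be its
preimage. Then $\gamma:\cD\to\cX$ induces an equivalence
$\bar\gamma:L\cD\to\cX$.
\end{thm}
\begin{proof}
Write $\lambda:\cD\to L\cD$ for the localisation, so that
$\gamma\simeq\bar\gamma\lambda$. For a simplicial set $K$, even a large one, each
object of $\Delta/K$ receives only countably many maps. Hence
$\cM\times\Delta/K\to\cI\times\Delta/K$ is a left family. By (B), its
localisation is $L\cM\times\Delta/K$. Proposition~\ref{propkey} thus applies to
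$\Delta/K$-indexed diagrams of sections.

Take $K=\cX$ and strictify the diagram $\ell_\cX$. We obtain a functor
\[
G:\Delta/\cX\longrightarrow\cD,\qquad \gamma G\simeq\ell_\cX,
\]
with cofibrant values. Since $\gamma$ reflects weak equivalences, $\lambda G$
inverts every map that $\ell_\cX$ inverts. By (A), we have
$\lambda G\simeq g\ell_\cX$ for some $g:\cX\to L\cD$. Then
$\bar\gamma g\ell_\cX\simeq\gamma G\simeq\ell_\cX$, and so
$\bar\gamma g\simeq\id$ by (A).

Now take $K=\cD$, and let $G'$ be the composite of $G$ with
$\Delta/\gamma:\Delta/\cD\to\Delta/\cX$. The naturality of $\ell$ gives
\[
\gamma G'\simeq\gamma\ell_\cD,\qquad \lambda G'\simeq g\gamma\ell_\cD .
\]
Use Proposition~\ref{propkey} with $q=\id$ to choose a weak equivalence
$Q\to\ell_\cD$ with $Q$ cofibrant. The equivalences from $\gamma Q$ and
$\gamma G'$ to $\gamma\ell_\cD$ define, by Lemma~\ref{lmfree}, a map
$\gamma(Q\amalg G')\to\gamma\ell_\cD$. Applying Proposition~\ref{propkey} with
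$q=\gamma$ to this map gives $Q\amalg G'\to T$. By two-out-of-three, all arrows
in the zigzag
\[
\ell_\cD\longleftarrow Q\longrightarrow T\longleftarrow G'
\]
are weak equivalences. In particular, $Q$ and $T$ take values in $\cD$. It
follows that
\[
\lambda\ell_\cD\simeq\lambda G'\simeq g\bar\gamma\lambda\ell_\cD .
\]
Both $\ell_\cD$ and $\lambda$ are localisations, so $g\bar\gamma\simeq\id$.
\end{proof}

For a constant family we recover the theorem of Cisinski mentioned in the
introduction.

\begin{corr}\label{corconstant}
For a model category $\cA$ and a small category $\cI$, the functor
$L\Fun(\cI,\cA)\to\Fun(\cI,L\cA)$ is an equivalence. \qed
\end{corr}

\section{Segal sections}\label{secsegal}

\subsection{The family over the simplicial replacement}
The definitions of this subsection are those of \cite{BAL}, written out in
components.

\begin{opr}
A \emph{model opfibration} is an opfibration $\cE\to\cC$ with model categories
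as fibres, such that every $f_!$ preserves fibrations, trivial fibrations and
fibrant objects.
\end{opr}

\begin{rem}
The condition on fibrant objects is not listed separately in \cite{BAL}. It says
that $\cE_f$ is a subopfibration, which the statement of the theorem there
presupposes. By Ken Brown's lemma, the transition functors of $\cE_f$ preserve
weak equivalences, so (B) applies to $\cE_f$.
\end{rem}

Replacing $\cE$ by an equivalent opfibration over $\cC$, we assume that
$f\mapsto f_!$ is strictly functorial.

Put $\bC=(\Delta/\cC)^\op$. Its objects are the strings
$\bc=(c_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}c_n)$, and a map
$\alpha:\bc\to\bc'$ is a map $a:[m]\to[n]$ of $\Delta$ with $\bc'=\bc\circ a$. It
is a \emph{Segal map} if $a(k)=k$ for all $k$. An example is
$\pi_\bc:\bc\to(c_0)$. The functor $h:\bC\to\cC$ sends $\bc$ to $c_0$ and
$\alpha$ to $c_0\to c_{a(0)}$.

Let $\bfE(\bc)$ be the category of tuples $A=(A_0,\dots,A_n)$, with
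$A_k\in\cE(c_k)$, equipped with maps
\[
A_k\longrightarrow f_{k!}A_{k-1},\qquad 1\le k\le n .
\]
Define $\alpha_!:\bfE(\bc)\to\bfE(\bc')$ by $(\alpha_!A)_k=A_{a(k)}$, with the
composite structure maps. The Grothendieck construction gives an opfibration
$\bfE\to\bC$. Its sections are called \emph{presections} of $\cE$.

\begin{lemma}\label{lmleft}
With termwise cofibrations and weak equivalences, $\bfE\to\bC$ is a left family.
\end{lemma}
\begin{proof}
Colimits in $\bfE(\bc)$ are termwise. The limit $P$ of a diagram $(A^s)$ is given
by $P_0=\varprojlim A^s_0$ and
$P_k=(\varprojlim A^s_k)\times_{\varprojlim f_{k!}A^s_{k-1}}f_{k!}P_{k-1}$. Call
$A\to B$ a fibration if the maps
\[
m_0:A_0\to B_0,\qquad
m_k:A_k\to B_k\times_{f_{k!}B_{k-1}}f_{k!}A_{k-1}
\]
are fibrations. If $A_{k-1}\to B_{k-1}$ is a trivial fibration, then so is the
projection from the target of $m_k$ to $B_k$. By induction on $k$, a fibration is
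a weak equivalence if and only if all the $m_k$ are trivial fibrations.

Lifts are now constructed for $k=0,\dots,n$ in turn, by lifting against $m_k$.
Both factorisations $A\to C\to B$ are constructed in the same order, by factoring
$A_0\to B_0$ and then the maps
$A_k\to B_k\times_{f_{k!}B_{k-1}}f_{k!}C_{k-1}$. The retract and two-out-of-three
axioms are clear, so $\bfE(\bc)$ is a model category. The functors $\alpha_!$
only omit or repeat terms, so they preserve colimits, cofibrations and weak
equivalences.
\end{proof}

For a Segal map $\alpha$, the functor $\alpha_!$ has the right adjoint
\[
\alpha^*B=(B_0,\dots,B_m,\ (f_{m+1})_!B_m,\ \dots,\ (f_n\cdots f_{m+1})_!B_m),
\]
where the new structure maps are identities. By Lemma~\ref{lmleft}, this
adjunction is a Quillen pair.

\begin{opr}\label{defdsect}
A presection $X$ is a \emph{derived}, or \emph{Segal}, section if
$X(\bc)\to\bR\alpha^*X(\bc')$ is invertible in $\Ho\bfE(\bc)$ for each Segal map
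$\alpha:\bc\to\bc'$. It is moreover \emph{$\cS$-locally constant} if
$\alpha_!X(\bc)\to X(\bc')$ is a weak equivalence for each map
\[
\alpha:(c_0\to\cdots\to c_n)\longrightarrow(c_k\to\cdots\to c_n)
\]
that omits initial arrows $f_1,\dots,f_k$ belonging to $\cS$. The $\cS$-locally
constant derived sections form the full subcategory
$\DSect_\cS(\cC,\cE)\subset\Sect(\bC,\bfE)$.
\end{opr}

\subsection{The comparison}
For every $\alpha:\bc\to\bc'$ one has
$\alpha_!\pi_\bc^*=\pi_{\bc'}^*h(\alpha)_!$. The functors $\pi_\bc^*$ thus
assemble into a functor $\sigma:h^*\cE_f\to\bfE$ over $\bC$, which preserves
cocartesian maps and weak equivalences. Using (B), we obtain
\[
\Sigma:\Sect(\cC,L\cE_f)\xrightarrow{\ h^*\ }\Sect(\bC,h^*L\cE_f)
\xrightarrow{\ L\sigma\ }\Sect(\bC,L\bfE).
\]

\begin{prop}\label{propembedding}
The functor $\Sigma$ is fully faithful. A presection $X$ belongs to
$\DSect_\cS(\cC,\cE)$ if and only if $\gamma X\simeq\Sigma s$ for some
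$s\in\Sect_\cS(\cC,L\cE_f)$.
\end{prop}
\begin{proof}
By (A) for $\cC^\op$, the functor $h$ is a localisation at the maps $\alpha$ with
$a(0)=0$. These satisfy $\pi_{\bc'}\alpha=\pi_\bc$, so $h$ is also a localisation
at the maps $\pi_\bc$. Apply its universal property to functors with values in
$L\cE_f$ and in $\cC$, and take fibres. We find that $h^*$ is fully faithful, and
that its essential image consists of the sections which are cocartesian along
all $\pi_\bc$.

On the fibre over $\bc$, the functor $L\sigma$ is $\bR\pi_\bc^*$. Its left
adjoint is induced by $\pi_{\bc!}:A\mapsto A_0$, which preserves all weak
equivalences. The counit $\pi_{\bc!}\pi_\bc^*\to\id$ is the identity, so the
derived counit is invertible and $\bR\pi_\bc^*$ is fully faithful. Since
$L\sigma$ preserves cocartesian maps, it is fully faithful and also reflects
them. Hence $\Sigma$ is fully faithful.

It also follows that $Y$ lies in the essential image of $\Sigma$ exactly when,
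for each $\bc$, the object $Y(\bc)$ lies in the essential image of $\bR\pi_\bc^*$
and the map $\pi_{\bc!}Y(\bc)\to Y(c_0)$ is invertible. Together, these two
conditions say that the adjoint map $Y(\bc)\to\bR\pi_\bc^*Y(c_0)$ is invertible.
For $Y=\gamma X$ this is the condition of Definition~\ref{defdsect} for the Segal
maps $\pi_\bc$. It implies the condition for every Segal map $\alpha$, by
two-out-of-three in
\[
X(\bc)\longrightarrow\bR\alpha^*X(\bc')\longrightarrow
\bR\alpha^*\bR\pi_{\bc'}^*X(c_0)\simeq\bR\pi_\bc^*X(c_0).
\]
So $X$ is a derived section if and only if $\gamma X\simeq\Sigma s$ for some $s$.

Finally, $\Sigma s$ is cocartesian along $\alpha$ if and only if $s$ is
cocartesian along $h(\alpha)$. Local constancy of $X$ thus means that $s$ is
cocartesian along all composites of maps of $\cS$, or equivalently along $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}(1)]
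Let $\cX$ be the essential image of $\Sect_\cS(\cC,L\cE_f)$ under $\Sigma$. By
Proposition~\ref{propembedding}, its preimage in $\Sect(\bC,\bfE)$ is
$\DSect_\cS(\cC,\cE)$. Lemma~\ref{lmleft} and Theorem~\ref{thmstrict} now give
\[
L\DSect_\cS(\cC,\cE)\xrightarrow[\ \sim\ ]{\bar\gamma}\cX
\xleftarrow[\ \sim\ ]{\Sigma}\Sect_\cS(\cC,L\cE_f).
\]

Let $\varphi:\cC'\to\cC$ be a functor carrying a set of maps $\cS'$ into $\cS$.
The functor $h$ is natural in $\cC$. The family $\bfE'$ and the functor $\sigma'$
associated with $\varphi^*\cE$ are the pullbacks of $\bfE$ and $\sigma$ along
$\bC'\to\bC$, and by (B) the same holds for their localisations. Hence both
arrows above commute with restriction along $\varphi$.
\end{proof}

\section{Presentability}\label{secpres}

An accessible infinity-category with small limits is presentable
\cite[Tag 06PU]{KER}. We therefore do not need to construct any colimits of
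sections.

\begin{prop}\label{proppres}
Let $\cN\to\cB$ be a cocartesian fibration with small base, presentable fibres
and accessible transition functors. Suppose that the transition functors along a
set of maps $\cS$ preserve limits. Then $\Sect_\cS(\cB,\cN)$ is presentable. Its
limits and its sufficiently filtered colimits are computed objectwise.
\end{prop}
\begin{proof}
For any cocartesian fibration with small base, accessible fibres and accessible
transition functors, the sections that are cocartesian along a given set of maps
form an accessible infinity-category, and the evaluation functors are accessible
\cite[Proposition 5.4.7.11 and the remarks after it]{HTT}. Since the fibres are
complete, $\Sect(\cB,\cN)$ has small limits, computed objectwise
\cite[dual of Proposition 5.1.2.2]{HTT}. For $f:b\to b'$ in $\cS$, both sides of
$f_!s(b)\to s(b')$ preserve limits in $s$. Thus $\Sect_\cS(\cB,\cN)$ is closed
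under limits. It is accessible and complete, hence presentable.
\end{proof}

It remains to carry the hypotheses of the theorem through the localisation. For
a combinatorial model category $\cA$, the infinity-category $L\cA$ is presentable
\cite[Proposition 1.3.4.22]{HA}. Moreover, there is a fibrant replacement functor
$R$ such that, for all sufficiently large regular $\kappa$, the functor $R$
preserves $\kappa$-filtered colimits and weak equivalences are closed under such
colimits \cite[Proposition 2.3]{DUG}.

\begin{proof}[Proof of Theorem~\ref{thmmain}(2)]
The fibres of $L\cE_f$ are presentable. The transition functor $\bR f_!$ along
$f:c\to c'$ is induced by $f_!R$, which preserves weak equivalences. Choose
$\kappa$ as above for both $\cE(c)$ and $\cE(c')$, and so large that $f_!$
preserves $\kappa$-filtered colimits.

Let $P$ be a small $\kappa$-filtered poset, and let $\cA$ be one of these two
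fibres. Both functors in the adjunction
$\varinjlim:\Fun(P,\cA)\rightleftarrows\cA:\mathrm{const}$ preserve weak
equivalences, so the adjunction descends to the localisations. By
Corollary~\ref{corconstant}, every $P$-diagram in $L\cA$ is equivalent to the
image of a strict one, and $\gamma$ preserves $P$-colimits. Since $f_!R$
preserves $P$-colimits, so does $\bR f_!$. Every small $\kappa$-filtered
infinity-category receives a cofinal map from such a poset \cite[\S5.3.1]{HTT},
so $\bR f_!$ is accessible.

If $f\in\cS$, then $f_!$ is an accessible, limit-preserving functor between
locally presentable categories. It has a left adjoint \cite[Theorem 1.66]{AR},
and is thus a right Quillen functor. By (C), $\bR f_!$ preserves limits.
Proposition~\ref{proppres} now shows that $\Sect_\cS(\cC,L\cE_f)$ is presentable,
and by part (1) so is $L\DSect_\cS(\cC,\cE)$.
\end{proof}

\end{document}
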